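\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\TeV}{\ \mathrm{TeV}}
\newcommand{\GeV}{\ \mathrm{GeV}}
\newcommand{\tb}{\tan\!\beta}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\lb}{\overline{\lambda}}

\begin{document}

\title{Two-sided metastability bounds on trilinear soft terms\\
of arbitrary flavour structure in the MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum lifetime constraints on trilinear soft terms are derived analytically.
A sufficient condition for longevity is proved in the space of all 49 complex scalars of the MSSM, for arbitrary complex trilinear matrices and non-degenerate soft masses.
For a single cubic interaction, it reproduces the bounce action within 9\% whatever the mass ratios.
For heavy sfermions of a common mass $m$ and small Yukawa couplings, the restricted quantity is the largest singular value of a trilinear matrix.
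The vacuum is long-lived if this is below $1.24\,m$, and short-lived if it is above $1.28\,m$.
The corresponding numbers for the flavour-violating stop couplings are $1.70\,m$ and $1.80\,m$.
The known general lower bound on the action cannot guarantee longevity beyond $1.01\,m$ and $1.52\,m$, respectively.
Two prescriptions in use are shown to admit short-lived vacua: bounding each coupling separately, and averaging unequal sfermion masses.
Consequences for flavour-changing processes are discussed.
\end{abstract}

\maketitle

\section{Introduction}

Flavour-changing processes can reveal sfermions that are too heavy to be produced.
In the Minimal Supersymmetric Standard Model (MSSM), the chirality-flipping part of this effect is governed by the trilinear soft terms.
Their size is limited by the charge- and colour-breaking minima that they create \cite{CD}.
Such a minimum is harmless if the standard-model-like (SML) vacuum outlives the present age of the universe \cite{CHH,KLS}.
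The reach of many flavour observables is therefore set by a tunnelling rate.

This rate was computed for the flavour-violating trilinears by Park \cite{Park}.
One coupling was switched on at a time, and a bounce was found numerically among 10 or 12 real fields.
The outcome was a set of empirical inequalities, such as $A^u_{12} \lesssim 1.27\,m$ and $A^u_{23} \lesssim 1.76\,m$ for a common squark mass $m$.
For unequal masses, it was proposed to replace $m^2$ by the average of the two soft masses squared.
Similar computations have since been applied to kaon physics \cite{Endo1,Endo2}, and general numerical tools have been developed \cite{Vevacious,EVADE}.
For generic sfermion mixing, conditions for absolute stability were given in Ref.~\cite{AFH}.

Two problems remain.
First, a generic trilinear matrix has many entries, and limits on single entries do not say which matrices are allowed.
Second, a bounce found in a subspace gives only an upper bound on the least action \cite{Dasgupta}.
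It can exclude a parameter point but cannot establish that the point is viable.
For that, one needs a lower bound on the action.
Such bounds have been obtained for quartic potentials \cite{ALP}, and for general potentials by Sato and Takimoto \cite{ST}.
The exact action is known when a negative quartic term dominates \cite{BGKW}.
The present instability is driven instead by a cubic term among fields of very different masses.
As will be seen, the bound of Ref.~\cite{ST} then leaves a wide range of couplings undecided.

In this article, the least action is enclosed from both sides.
The main idea is to control each of the three fields in a trilinear term by a different $L^p$ norm, chosen according to its mass.
This turns the tunnelling problem into the evaluation of a few $3\times3$ matrix norms.
No field is discarded in the lower bounds and no bounce equation is solved.
Every new number below is the value of an expression given in the text.
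As in Ref.~\cite{Park}, the analysis is at tree level and zero temperature.

Section~\ref{sec:theory} sets up the potential and the variational problem.
The tools are developed in section~\ref{sec:analysis}.
The bounds are stated, proved and compared with earlier ones in section~\ref{sec:results}.
Section~\ref{sec:flavour} applies them to flavour physics, and section~\ref{sec:conc} gives a summary.

\section{Theory}
\label{sec:theory}

A species is labelled by $f=e,d,u$.
Its singlet scalar is $f^c$, its doublet scalar is $F=L$ or $Q$, and its Higgs doublet is $H_f$, with $H_e\equiv H_d$.
Family indices are suppressed.
The superpotential is
\begin{equation}
 W = H_d L\lambda^e e^c + H_d Q\lambda^d d^c - H_u Q\lambda^u u^c + \mu H_uH_d .
\end{equation}
The trilinear soft terms are twice the real part of the first three terms with $\lambda^f\to A^f$.
Each sfermion multiplet $\phi$ has a soft mass term $\phi^\dagger M_\phi^2\phi$.
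The symbol $\|X\|$ stands for the largest singular value of a matrix, and $\|\phi\|_p$ for the $L^p(\mathbb{R}^4)$ norm of the length $|\phi|$ of a multiplet.
Further notations are $s_\beta=\sin\beta$, $c_\beta=\cos\beta$, $v=174\GeV$, $g_Z^2=g^2+g'^2$, and $m_Z^2=g_Z^2v^2/2$.
It is assumed that $\tb\ge1$, that $g'\le g$, and that all sfermions have positive masses squared in the SML vacuum $\phi_+$.

It is convenient to introduce $\Phi_d=(-H_d^{-*},H_d^{0*})$ and
\begin{equation}
 \Phi_1=s_\beta H_u+c_\beta\Phi_d,\qquad \Phi_2=c_\beta H_u-s_\beta\Phi_d .
\end{equation}
Only $\Phi_1$ has an expectation value, equal to $(0,v)$.
The conditions for electroweak symmetry breaking eliminate the Higgs soft masses in favour of $v$, $\tb$ and the pseudoscalar mass $m_A$.
The complete potential, normalised so that $V(\phi_+)=0$, is then
\begin{equation}
 V=V_D-\frac{g_Z^2}{4}\Delta\bigl(|H_u|^2-|H_d|^2\bigr)+\frac{g_Z^2}{8}\Delta^2
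 +m_A^2|\Phi_2|^2+\sum_{\text{sfermions}}\phi^\dagger M^2_\phi\phi+V_3+V_\lambda ,
 \label{eq:V}
\end{equation}
where $\Delta=-v^2\cos2\beta\ge0$.
Here $V_D$ is the $D$-term potential and $V_\lambda\ge0$ is the $F$-term potential at $\mu=0$.
The cubic terms are
\begin{equation}
 V_3=2\,\re\sum_f\sum_{k=1,2}(\Phi_k\circ F)^T X^f_k\, f^c ,
\end{equation}
with $\Phi\circ F=\Phi^\dagger F$ for $f=e,d$, and $\Phi\circ Q=\Phi^0u-\Phi^+d$ for $f=u$.
In both cases $|\Phi\circ F|\le|\Phi||F|$.
The coupling matrices read
\begin{equation}
\begin{aligned}
 X_1^u&=s_\beta A^u-c_\beta\mu^*\lambda^u, &
 X_2^u&=c_\beta A^u+s_\beta\mu^*\lambda^u,\\
 X_1^{e,d}&=c_\beta A^{e,d}-s_\beta\mu^*\lambda^{e,d},\quad &
 X_2^{e,d}&=-s_\beta A^{e,d}-c_\beta\mu^*\lambda^{e,d}.
\end{aligned}
\end{equation}

One estimate of the $D$-terms will be used twice.
Let $H$ be either $H_u$ or $H_d$.
Each doublet $\phi$ contributes a three-vector of length $|\phi|^2$ to the SU(2) $D$-term.
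The length of their sum is thus at least $|H|^2$ minus the sum of $|\phi|^2$ over the other doublets.
Drop the colour term, and apply $D^2\ge2\zeta D-\zeta^2$ to the other two.
For any $\zeta\ge0$, this gives
\begin{equation}
 V_D\ge\frac{g_Z^2}{8}\bigl(2\zeta|H|^2-\zeta^2\bigr)-\frac{\zeta}{4}\sum_{\phi\ne H}c_\phi|\phi|^2,
 \qquad c_\phi=2g^2T_\phi-4g'^2Y_HY_\phi ,
 \label{eq:Dterm}
\end{equation}
where $T_\phi=0,\frac12$ is the weak isospin and $Y_{H_u}=-Y_{H_d}=\frac12$.
Every multiplet has $c_\phi\le g_Z^2$, with equality for the other Higgs doublet.
The choice $H=H_u$, $\zeta=\Delta$ leads to
\begin{equation}
 V\ge m_A^2|\Phi_2|^2+\sum_{\text{sfermions}}\phi^\dagger\Mb^2_\phi\,\phi+V_3+V_\lambda,
 \qquad \Mb^2_\phi\equiv M_\phi^2-\tfrac12m_Z^2 ,
 \label{eq:minorant}
\end{equation}
everywhere in the field space.
The matrices $\Mb^2_\phi$ are taken to be positive.

The decay rate per unit volume is proportional to $e^{-S}$, where $S$ is the least action of a bounce \cite{Coleman}.
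Following Ref.~\cite{Park}, the vacuum shall be called long-lived if
\begin{equation}
 S\ge S_*=400 ,
\end{equation}
and short-lived otherwise.
The general formulae below hold for any $S_*$.

Write the Euclidean action as $S_E[\phi]=T+U$, with $T=\int|\partial\phi|^2$ and $U=\int V$.
A dilation by a factor $R$ turns it into $R^2T+R^4U$.
The least action is given by
\begin{equation}
 S=\inf_{U<0}\,\max_R\,\bigl(R^2T+R^4U\bigr)=\inf_{U<0}\frac{T^2}{-4U},
 \label{eq:reduced}
\end{equation}
where $\phi-\phi_+\in L^4$, $T$ is finite, and $V$ is integrable.
This is the reduced problem of Ref.~\cite{CGM}, whose minimiser, suitably dilated, is a bounce of least action.
Brezis and Lieb \cite{BL} proved that a minimiser exists for any number of fields (see also Ref.~\cite{Blum}).
It suffices that a smooth $V$ be non-negative near $\phi_+$ and negative somewhere, that $\liminf V/|\phi|^4\ge0$ at infinity, and that the gradient of $V$ grow at most cubically.
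The potential~(\ref{eq:V}) has these properties unless the vacuum is stable, in which case $S=\infty$.
Near $\phi_+$, $V$ dominates a multiple of the sfermion mass terms and $m_A^2|\Phi_2|^2$.
Hence these terms are separately integrable for every configuration in~(\ref{eq:reduced}).

\section{Procedure of analysis}
\label{sec:analysis}

Lower bounds on $S$ are obtained by a mountain-pass argument.
Let $B[\phi]$ be a functional that scales under dilation as $B_2R^2+B_4R^4$ with $B_{2,4}\ge0$, and let $B_*>0$.
Then
\begin{equation}
 \left.\begin{aligned}
 S_E[\phi]&\ge0 &&\text{whenever } B[\phi]=0\\
 S_E[\phi]&\ge S_0 &&\text{whenever } B[\phi]=B_*
 \end{aligned}\right\}\quad\Longrightarrow\quad S\ge S_0 .
 \label{eq:barrier}
\end{equation}
Indeed, a configuration with $U<0$ has negative action at large $R$, so that $B\ne0$.
One of its dilations therefore has $B=B_*$, and the maximum in~(\ref{eq:reduced}) is at least $S_0$.

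Upper bounds come from trial configurations.
They shall be built from powers of $x=(1+\rho^2)^{-1}$, with $\rho$ the Euclidean radius, for which
\begin{equation}
 \int x^a=\frac{\pi^2}{(a-1)(a-2)},\qquad
 \int\partial x^a\!\cdot\partial x^b=\frac{8\pi^2ab}{(a+b-1)(a+b)(a+b+1)} .
 \label{eq:integrals}
\end{equation}
Suppose that $v=0$ and that a configuration of overall amplitude $\xi$ has
$T=\pi^2t\xi^2$ and $U=\pi^2(n\xi^2-2Ac\,\xi^3+q\xi^4)$, with $A,c,n>0$.
Optimising $\xi$ in~(\ref{eq:reduced}), one finds that $S<S_*$ if
\begin{equation}
 A^2>\frac{n}{c^2}\left(\frac{\pi^2t^2}{4S_*}+q\right).
 \label{eq:trial}
\end{equation}
A strict inequality survives cutting off the profile at a large radius, after which $U$ is continuous in all the parameters.
An exclusion obtained for vanishing $v$, $\mu$ or $m_A$ thus persists when they are small.

The central tool is the following inequality.
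For a complex multiplet with a positive mass matrix $M$, and for $0\le w\le1$,
\begin{equation}
 \int\bigl(|\partial\phi|^2+\phi^\dagger M^2\phi\bigr)\ \ge\ \sigma(w)\,\|M^w\phi\|^2_{p},
 \qquad p=\frac{4}{1+w},
 \label{eq:key}
\end{equation}
where
\begin{equation}
 \sigma(w)=w^{-w}\left[\frac{2\pi}{1-w}\exp\Bigl(1-\frac y2-\frac{y^3}{60}\Bigr)\right]^{1-w},
 \qquad y=\frac{1-w}{1+w},
 \label{eq:sigma}
\end{equation}
for $0<w<1$.
At the end points, $\sigma(1)=1$ and $\sigma(0)\equiv\sigma_0=8\pi/\sqrt6$.
The case $w=1$ is trivial.
The case $w=0$ is the sharp Sobolev inequality \cite{Sobolev}, which needs no mass term.
In between, the best constant is determined by a ground state \cite{Weinstein} that is not known in closed form (see Ref.~\cite{MP} for other estimates).
It shall be bounded here by chaining an infinite sequence of sharp inequalities.

Del Pino and Dolbeault \cite{DD} proved the following for $0<\epsilon<\frac12$.
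The quotient $\|u\|_{2+4\epsilon}/(\|\partial u\|_2^\theta\,\|u\|_{2+2\epsilon}^{1-\theta})$ on $\mathbb{R}^4$, with $\theta$ fixed by dilation invariance, is maximised by $u=x^{1/(2\epsilon)}$.
For $u\ge0$, define
\begin{equation}
 Y_p=\left(\frac{4\pi^2\int u^p}{\|\partial u\|_2^4}\right)^{2/(4-p)} .
\end{equation}
The ratio $Y_{2+4\epsilon}/Y_{2+2\epsilon}$ is a positive power of the above quotient.
By~(\ref{eq:integrals}), the bracket for the maximiser equals $(1-\epsilon)^2(1+\epsilon)$ at $p=2+4\epsilon$, and $(1-\epsilon)(1+\epsilon)^2$ at $p=2+2\epsilon$.
Therefore, any $u$ obeys
\begin{equation}
 \ln\frac{Y_{2+2\epsilon}}{Y_{2+4\epsilon}}\ge
 \frac{\ln(1-\epsilon)+2\ln(1+\epsilon)}{1-\epsilon}
 -\frac{2\ln(1-\epsilon)+\ln(1+\epsilon)}{1-2\epsilon}
 \equiv\sum_{n\ge1}d_n\epsilon^n .
 \label{eq:step}
\end{equation}
The coefficients satisfy
\begin{equation}
 d_{n+1}=2d_n-b_n+\frac{1+(-1)^n}{n+1},\qquad
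 b_n=\sum_{k=1}^n\frac{2(-1)^{k+1}-1}{k},
\end{equation}
and begin with $2,\,3,\,\frac{43}{6},\,\frac{29}{2},\,\frac{1819}{60},\,\frac{1227}{20}$.
One has $b_n\le b_7<-1$ for $n\ge6$.
Induction then gives $d_n\ge\frac{29}{30}(2^n-1)$ for all $n\ge4$.

Now sum~(\ref{eq:step}) over $\epsilon=y/2,\,y/4,\ldots$, noting that $p=2+2y$ in~(\ref{eq:key}).
Since $u\in L^2\cap L^4$, $Y_p$ is continuous at $p=2$, and so
\begin{equation}
 \ln\frac{Y_2}{Y_{2+2y}}\ge\sum_{n\ge1}\frac{d_ny^n}{2^n-1}
 \ge2y+y^2+y^3+\frac{29}{30}\,\frac{y^4}{1-y}
 =\frac{2y-y^2-y^4/30}{1-y}.
\end{equation}
Multiplying by $w$ and exponentiating, one obtains
\begin{equation}
 \|\partial u\|_2^{2(1-w)}\|u\|_2^{2w}\ge w^w(1-w)^{1-w}\sigma(w)\|u\|_p^2 .
 \label{eq:GN}
\end{equation}
The weighted inequality between arithmetic and geometric means converts this into
$\|\partial u\|_2^2+m^2\|u\|_2^2\ge\sigma(w)m^{2w}\|u\|_p^2$.
Apply it to the modulus of each mass eigenstate, whose gradient is no larger than that of the complex field.
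Adding the results with the triangle inequality in $L^{p/2}$ proves~(\ref{eq:key}).

\section{Upper bounds and interpretations}
\label{sec:results}

The first result is a sufficient condition for longevity that assumes no flavour structure.
Let
\begin{equation}
 \delta=\max_f\,v\,\bigl\|(\Mb_F^{-1})^TX_1^f\,\Mb_{f^c}^{-1}\bigr\|,\qquad
 \Mh_\phi^2=(1-\delta)\,\Mb_\phi^2 .
\end{equation}
The number $\delta$ is the norm of the matrix of $LR$ mass insertions, and is assumed to be less than one.
Put $m_1=0$, $m_2=m_A$, and define
\begin{equation}
 \kappa_k^f=
 \frac{\bigl\|(\Mh_F^{-w_L})^T\,X_k^f\,\Mh_{f^c}^{-w_R}\bigr\|}
 {m_k^{w_H}\sqrt{\sigma(w_H)\sigma(w_L)\sigma(w_R)}},
 \qquad w_H+w_L+w_R=1 .
 \label{eq:kappa}
\end{equation}
The non-negative weights may be chosen freely for each $f$ and $k$, except that $w_H=0$ and $m_k^{w_H}=1$ for a massless doublet.
Then the least action obeys
\begin{equation}
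 S\ge\frac1{\kappa^2},\qquad
 \kappa=\max\left\{\sqrt{(\kappa_1^e)^2+(\kappa_2^e)^2},\
 \left\|\begin{pmatrix}\kappa_1^u&\kappa_2^u\\ \kappa_1^d&\kappa_2^d\end{pmatrix}\right\|\right\}.
 \label{eq:main}
\end{equation}
In particular, the vacuum is long-lived if $\kappa\le1/20$.

To prove this, drop $V_\lambda$ from~(\ref{eq:minorant}) and write $\eta_k=\Phi_k-\langle\Phi_k\rangle$.
The part of $V_3$ proportional to $v$ couples disjoint pairs of sfermion components.
Its modulus is therefore at most $\delta\sum\phi^\dagger\Mb^2_\phi\phi$, and it is absorbed by the change from $\Mb$ to $\Mh$.
Let $E_\phi$ be the left-hand side of~(\ref{eq:key}) with $M=\Mh_\phi$.
Let $E_k$ be the same for $\eta_k$ with mass $m_k$, and put $E_H=E_1+E_2$.
Since the weights add up to one, so do the three values of $1/p$.
H\"older's inequality and~(\ref{eq:key}) thus give
\begin{equation}
 \left|\int(\eta_k\circ F)^TX_k^ff^c\right|\le\kappa_k^f\sqrt{E_kE_FE_{f^c}} .
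\end{equation}
The leptonic terms add up to at most $\kappa\sqrt{E_HE_LE_{e^c}}$, and the quark terms to at most $\kappa\sqrt{E_HE_Q(E_{u^c}+E_{d^c})}$.
Consequently,
\begin{equation}
 S_E[\phi]\ge E_H+\bigl(1-\kappa\sqrt{E_H}\bigr)\sum_{\text{sfermions}}E_\phi .
\end{equation}
Using~(\ref{eq:barrier}) with $B=E_H$ and $B_*=1/\kappa^2$ completes the proof.

A simple form is obtained from the weights $(w_H,w_L,w_R)=(0,\frac12,\frac12)$, for which $\sigma_0\sigma(\frac12)^2>592.9$.
Only the Higgs kinetic terms enter, so the proof may equally be run with $H_u$ and $H_d$ in place of $\Phi_{1,2}$.
For $\mu=0$, the $2\times2$ matrix then becomes diagonal, and
\begin{equation}
 S\ge\frac{592.9}{\max_fa_f^2},\qquad
 a_f=\bigl\|(\Mh_F^{-1/2})^TA^f\Mh_{f^c}^{-1/2}\bigr\| .
 \label{eq:simple}
\end{equation}
All 27 complex trilinears are thus acceptable at the same time if each $a_f\le1.217$.

The bound~(\ref{eq:main}) can be compared with two numerical bounces in Table~I of Ref.~\cite{Park}.
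They have $m=3\TeV$, $\tb=10$, $\mu=0.5\TeV$ and $m_A\simeq0.5\TeV$.
For $A^u_{12}=3.8\TeV$, the weights above give $S>339$, while the reported action is 378.
For $A^e_{23}=4\TeV$, changing the weights in $\kappa_2^e$ to $(0.05,0.475,0.475)$ gives $S>350$, against 386.
No path through the omitted fields can therefore lower these two actions by more than 11\%.

The second result is that the mass dependence of~(\ref{eq:kappa}) is nearly exact.
Consider three fields with $V=\sum_im_i^2|\phi_i|^2-2\,\re(A\phi_1\phi_2\phi_3)$, at least two of them massive.
For all mass ratios,
\begin{equation}
 \frac{N}{|A|^2}\le S\le1.09\,\frac{N}{|A|^2},\qquad
 N=\sup_{w_1+w_2+w_3=1}\ \prod_i\sigma(w_i)\,m_i^{2w_i}.
 \label{eq:nine}
\end{equation}
The critical coupling is thereby fixed within 4.5\%.

The left inequality is proved as before.
For the right one, take $\phi_i\propto x^{3(1+w_i)/2}$ dilated by $R$, where
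\begin{equation}
 m_i^2R^2=\frac{6w_i(1+w_i)(1+3w_i)}{(1-w_i)(4+3w_i)} .
 \label{eq:weights}
\end{equation}
The right-hand side increases from zero to infinity with $w_i$, so there is an $R$ for which the weights sum to one.
This is also a practical recipe for the weights in~(\ref{eq:kappa}).
By~(\ref{eq:integrals}), the mass term makes up a fraction $w_i$ of the quadratic action $E_i$ of each field, which saturates the inequality of means.
H\"older's inequality is saturated too, because each $|\phi_i|^{p_i}$ is proportional to $x^6$.
Choose the amplitudes so that $E_1=E_2=E_3=A\int\phi_1\phi_2\phi_3\equiv E$.
Then $T=2E$ and $U=-E$, and hence
\begin{equation}
 S\le E=|A|^{-2}\prod_i\sigma(w_i)\,m_i^{2w_i}e^{\ell(w_i)} .
\end{equation}
Here $e^\ell$ is the ratio of the two sides of~(\ref{eq:GN}) for the trial function,
\begin{equation}
 \ell(w)=\frac{1+w}{2}\ln20-w\ln(1+3w)-\ln(2+3w)
 +(1-w)\left[\ln\frac{3+3w}{4+3w}-1+\frac y2+\frac{y^3}{60}\right].
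\end{equation}
At $w=0$ this refers to the limit of~(\ref{eq:sigma}), which is below $\sigma_0$ and so only weakens the estimate.

At $w=0,\frac18,\ldots,1$, the values of $10^4\ell$, rounded up, are
338, 254, 213, 199, 192, 179, 147, 89, 0.
All obey $\ell\le0.0338-0.025w$.
To interpolate, drop the convex $y^3$ term from $\ell''$ and put $s=1/(1+w)$:
\begin{equation}
 \ell''\ge\frac{33+9w}{(4+3w)^2}+\frac{9}{(2+3w)^2}-\frac{3}{1+3w}-\frac{3}{(1+3w)^2}+4s^3-2s^2-s
 \ \ge\ s^3-2.06\,s^2-\tfrac{7}{16}s\ \ge\ -\tfrac32 .
\end{equation}
The second step uses $4+3w\le4/s$, $2+3w\le5/(2s)$, $1+3w\ge s^{-2}$, and $(1+3w)^2\ge s^{-3}$.
Thus $\ell$ exceeds its chords by at most $3/1024$.
It follows that $\sum_i\ell(w_i)\le0.0854<\ln1.09$, which proves~(\ref{eq:nine}).

\begin{table}
 \centering
 \begin{tabular}{l|cc|c|c}
 \hline
 Coupling in units of $m$ & Long-lived & Short-lived & Slope of fit & Reach of bound\\
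 & below & above & in Ref.~\cite{Park} & in Ref.~\cite{ST}\\
 \hline
 $\|A^f\|$ without stops, $m_A=0$ & 1.240 & 1.273 & 1.27 & $<1.01$\\
 $\|A^{e,d}\|$, $m_A=m$, $\tb=10$ & 1.71 & 1.76 & 1.75 & $<1.28$\\
 $(|A^u_{13}|^2+|A^u_{23}|^2)^{1/2}$ or transposed, $m_A=0$ & 1.70 & 1.80 & 1.76 & $<1.52$\\
 \hline
 \end{tabular}
 \caption{Proved limits for a common sfermion mass $m$ and $v=\mu=0$.
 The couplings are those in~(\ref{eq:couplings}), and the other Yukawas are neglected.
 The fits refer to a single matrix element.}
 \label{tab:limits}
\end{table}

Next, the gauge interactions are included on both sides.
The limit of heavy sfermions shall be represented by $v=\mu=0$.
Numerical values refer to couplings typical of the TeV scale,
\begin{equation}
 g^2=0.41,\qquad g'^2=0.13,\qquad g_3^2=1.1,\qquad\lambda_t=0.85 .
 \label{eq:couplings}
\end{equation}
The resulting limits are collected in Table~\ref{tab:limits}.

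Let one species have an arbitrary matrix $A^f$, while the other two vanish.
The third result is that, for any $0\le\tau<1$,
\begin{equation}
 S\ge\frac{592.9}{a_f^2}\,(1+\tau)\sqrt{1-\tau}-\frac{2\sigma_0^2}{g_Z^2}\,\tau^2 .
 \label{eq:gauge}
\end{equation}
With $\tau=0.15$, this exceeds 400 for $a_f\le1.24$.
It holds for any $m_A$ and any Yukawa couplings, even though other scalars are free to cancel the $D$-terms.

For the proof, put $P=\|H_f\|_4^2$.
Use~(\ref{eq:Dterm}) with $H=H_f$ and the position-dependent choice $\zeta=4\sigma_0\tau|H_f|^2/(g_Z^2P)$.
The Cauchy--Schwarz and Sobolev inequalities give $\int|H_f|^2|\phi|^2\le P\|\partial\phi\|_2^2/\sigma_0$.
The last term of~(\ref{eq:Dterm}) therefore costs no more than multiplying each kinetic term by
\begin{equation}
 Z_\phi=1-\tau\max(c_\phi,0)/g_Z^2>0 .
\end{equation}
For the two sfermions in the trilinear term, $c_F$ and $c_{f^c}$ are non-negative and add up to $g_Z^2$.
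Hence $Z_FZ_{f^c}\ge1-\tau$.
Write $r_\phi=\|M_\phi^{1/2}\phi\|_{8/3}$, and apply~(\ref{eq:key}) with $M^2\to M^2/Z$, to get
\begin{equation}
 S_E[\phi]\ge\sigma_0(1+\tau)P-\frac{2\sigma_0^2\tau^2}{g_Z^2}
 +\sigma(\tfrac12)\Bigl(\sqrt{Z_F}\,r_F^2+\sqrt{Z_{f^c}}\,r_{f^c}^2\Bigr)-2a_f\sqrt P\,r_Fr_{f^c}.
\end{equation}
The quadratic form in $r_F$ and $r_{f^c}$ is non-negative at $P=\sigma(\frac12)^2\sqrt{1-\tau}/a_f^2$.
Since $V\ge0$ when $P=0$, (\ref{eq:barrier}) with $B=P$ yields~(\ref{eq:gauge}).

For the converse, let the masses be universal and $m_A=0$.
Take the trial configuration
\begin{equation}
 H_f^0=h\equiv\sqrt{3/40}\,(x+x^2+x^3+x^4),\qquad
 F=\sqrt{1+\gamma}\;x^3\,\xi_L,\qquad f^c=\sqrt{1-\gamma}\;x^3\,\xi_R .
 \label{eq:profile}
\end{equation}
The colours are aligned, and $F$ lies in the isospin component that couples to $H_f^0$.
The unit flavour vectors $\xi_{L,R}$ are the leading singular vectors of $A^f$, with phases that make $V_3$ negative.
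In~(\ref{eq:trial}), one then has $A=\|A^f\|$ and
\begin{equation}
 t=\frac{128}{105},\qquad \frac{\pi^2t^2}{4S_*}=0.009167,\qquad
 \frac{n}{c^2}=\frac{168.75\,m^2}{1-\gamma^2}.
\end{equation}
The quartic terms require three integrals, which in units of $\pi^2$ are
$\int h^4=0.026431$, $\int h^2x^6=0.014585$, and $\int x^{12}=1/110$.
For $\gamma=0$, every species has $V_D=g_Z^2(h^2-x^6)^2/8$ and $V_\lambda\le\lambda_*^2(2h^2x^6+x^{12})$, where $\lambda_*=\max(|\lambda^f\xi_R|,|\lambda^{fT}\xi_L|)$.
The vacuum is therefore short-lived if
\begin{equation}
 \|A^f\|^2>(1.62+6.5\,\lambda_*^2)\,m^2 .
 \label{eq:exclude}
\end{equation}
This completes the first row of Table~\ref{tab:limits}.
For small Yukawas, the largest singular value decides the fate of the vacuum except in a window of 3\%.
All the other moduli and phases can matter only inside that window.

The second row follows from~(\ref{eq:main}) with the weights $(0,\frac12,\frac12)$ for $\Phi_1$ and $(\frac13,\frac13,\frac13)$ for $\Phi_2$, where $\sigma(\frac13)^3>1189$.
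Its upper entry comes from~(\ref{eq:trial}) with all three profiles equal to $x^3$.

The stop couplings need a separate treatment, since the top Yukawa term in $V_\lambda$ is too large to be dropped.
Take $\lambda^u$ diagonal, $\mu=0$, and $v$ arbitrary.
Suppose that $M_Q^2$ and $M_{u^c}^2$ do not mix the third family with the others, and that the only trilinears are $A^u_{i3}$ and $A^u_{3i}$ with $i=1,2$.
They involve two disjoint sets of sfermions,
\begin{equation}
\begin{aligned}
 \chi&=u_3^c, & \psi&=(Q_1,Q_2), & A^2&=|A^u_{13}|^2+|A^u_{23}|^2,\\
 \chi&=Q_3, & \psi&=(u^c_1,u^c_2),\quad & A^2&=|A^u_{31}|^2+|A^u_{32}|^2 .
\end{aligned}
\label{eq:sets}
\end{equation}
Let $m_\chi$, $m_\psi$ and $m_d$ be the smallest eigenvalues of $\Mb$ on $\chi$, $\psi$ and $d^c$.
Define
\begin{equation}
 \lb^2=\frac{\lambda_t^2}{1+\omega^2},\qquad
 \omega=\|\lambda^d\|\Bigl(\frac{\sqrt{S_*}}{\sigma_0}+\frac{v}{m_d}\Bigr),\qquad
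 z=\frac{\lb^2m_\psi^2}{A^2}.
\end{equation}
The fourth result is that $S\ge S_*$ if each set has either $z\ge1$ or
\begin{equation}
 \sqrt{\frac{S_*}{S_t}}+\frac{vA\sqrt{1-z}}{m_\psi m_\chi}\le1,\qquad
 S_t=\frac{482.6\;m_\chi^{4/3}m_\psi^{2/3}}{A^2\,j(z)^{1/3}},
 \label{eq:stop}
\end{equation}
where $j(z)=1+9z-9z^2-z^3+6z(1+z)\ln z$.

The proof rests on the fact that the same composite field appears in the trilinear term and in an $F$-term.
It is $O=H_u\,u_3^c$ for the first set and the SU(2) singlet $O=H_uQ_3$ for the second, so that $|O|\le|H_u||\chi|$.
Let $E_\phi$ now be defined with $\Mb_\phi$, and assume $E_H\le S_*$.
The $F$-term of $u_3^c$ supplies $\lambda_t^2\|O\|_2^2\ge\lb^2\|O\|_2^2$ for the second set.
The $F$-term of $Q_3$ is $\|\lambda_tO-O_d\|_2^2$ for the first, where $O_d=H_d(\lambda^dd^c)_3$.
Splitting off the expectation value of $H_d$ and using the Sobolev inequality, one finds $\|O_d\|_2\le\omega\sqrt{E_{d^c}}$.
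The Cauchy--Schwarz inequality then gives $\|\lambda_tO-O_d\|_2^2+E_{d^c}\ge\lb^2\|O\|_2^2$.

The field $\psi$ can now be eliminated by completing the square in momentum space.
Each set contributes at least $E_\chi-\|K^{1/2}O\|_2^2$ to the action, where $K$ multiplies the Fourier transform by
\begin{equation}
 K(k)=\max\left(\frac{A^2}{k^2+m_\psi^2}-\lb^2,\ 0\right).
\end{equation}
This vanishes for $z\ge1$.
Otherwise, the substitution $s=m_\psi^2/(k^2+m_\psi^2)$ gives
\begin{equation}
 \|K\|_3^3\equiv\int\!\frac{d^4k}{(2\pi)^4}K^3
 =\frac{A^6}{16\pi^2m_\psi^2}\int_z^1\!ds\,\frac{(1-s)(s-z)^3}{s^3}
 =\frac{A^6j(z)}{32\pi^2m_\psi^2}.
\end{equation}
With this measure, the sharp Hausdorff--Young inequality \cite{Beckner} reads $\|\widehat O\|_3\le(3/4)^{2/3}\|O\|_{3/2}$.
It extends to multiplets by Minkowski's inequality.

Split $O=O_0+O_1$ according to $H_u=\langle H_u\rangle+\eta$.
The first part obeys $\|K^{1/2}O_0\|_2^2\le K(0)v^2E_\chi/m_\chi^2$.
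For the second, H\"older's inequality and~(\ref{eq:key}) with $w=0$ and $w=\frac23$ give
\begin{equation}
 \|K^{1/2}O_1\|_2^2\le\Bigl(\frac34\Bigr)^{4/3}\|K\|_3\,\|\eta\|_4^2\,\|\chi\|_{12/5}^2\le\frac{E_HE_\chi}{S_t},
\end{equation}
because $\sigma_0\,\sigma(\frac23)(\frac43)^{4/3}(32\pi^2)^{1/3}>482.6$.
By the triangle inequality, (\ref{eq:stop}) makes the contribution of each set non-negative.
Thus $S_E[\phi]\ge E_H$ whenever $E_H\le S_*$, and~(\ref{eq:barrier}) applies.

The restriction to $\mu=0$ and to four couplings can be lifted at some cost.
The proofs of both~(\ref{eq:main}) and~(\ref{eq:stop}) show that the sfermion part of the action built on~(\ref{eq:minorant}) is non-negative for $E_H\le S_*$.
This property is preserved by convex combination.
Longevity therefore follows if, for some $0<\theta<1$, the four stop couplings divided by $1-\theta$ satisfy~(\ref{eq:stop}), and all the remaining cubic couplings divided by $\theta$ give $\kappa^2\le1/S_*$.

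For universal masses, $v=0$ and $\lb=0.85$, the value $A=1.70\,m$ gives $z=\frac14$, $j=0.072573$, and $S_t>400$.
For the converse, use~(\ref{eq:profile}) with $\gamma=\frac15$ for the first set and $\gamma=-\frac15$ for the second.
The quartic potential is
\begin{equation}
 \frac{g^2}{8}\bigl(h^2-|Q|^2\bigr)^2+\frac{g'^2}{8}\bigl(h^2+\tfrac13|Q|^2-\tfrac43|u^c|^2\bigr)^2
 +\frac{g_3^2}{6}\bigl(|Q|^2-|u^c|^2\bigr)^2+\lambda_t^2h^2|\chi|^2 ,
\end{equation}
which gives $q<0.00911$ and $q<0.00922$, respectively.
In either case, (\ref{eq:trial}) holds for $A\ge1.80\,m$.
This is the last row of Table~\ref{tab:limits}.
All three slopes fitted in Ref.~\cite{Park} lie inside the proved intervals.

The last column of the table shows what could be guaranteed previously.
In the present normalisation, Ref.~\cite{ST} states that $S\ge24/\lambda$ if $V+\lambda|\phi-\phi_+|^4\ge0$ everywhere, so that longevity requires $\lambda\le0.06$.
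The tabulated ceilings follow from testing this positivity on a single ray.
For the three rows, the squared moduli of the Higgs and the two sfermions are in the ratios $\frac32:1:1$, $1:1:1$, and $\frac32:\frac65:\frac45$, with the stop last.

One might try instead to replace $V$ by its minimum over each sphere $|\phi|=\text{const}$, and to solve the resulting one-field problem exactly.
This works well for three equal masses, but it too falls short in the first row.
The reduced potential there is at most zero, owing to the flat Higgs direction, and at most the value of $V$ on the ray $\frac32:1:1$.
Take a profile proportional to $x$, and use the latter estimate for $x>\frac15$ and the former elsewhere.
Then $t=\frac{14}{3}$, $n=2(\ln5-\frac45)m^2$, $c=0.32\sqrt{3/2}$, and $q=0.00252$.
By~(\ref{eq:trial}), that method cannot guarantee longevity beyond $1.21\,m$.

Finally, one can test the prescription of averaging unequal masses.
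Consider $A^e_{12}$ with $M_L=5\TeV$, $M_{e^c}=m_A=0.5\TeV$, and $\tb=10$, neglecting $v$, $\mu$ and the Yukawas.
With the average mass $3.55\TeV$, the formula of Ref.~\cite{Park} allows couplings up to $4.66\TeV$.
Now take $H_d^0=e^c_2=x^{3/2}$ and $|L_1|^2=0.6\,x^6$.
This gives $t=1.7057$, $n\le1\TeV^2$, $c^2=0.0015$, and $q=0.00215$.
According to~(\ref{eq:trial}), the vacuum is already short-lived at $3.67\TeV$.
It is long-lived below $3.2\TeV$, by~(\ref{eq:main}) with the weights $(0,\frac12,\frac12)$ for $\Phi_1$ and $(0.1,0.8,0.1)$ for $\Phi_2$.
The average mass thus overestimates the limit by more than 25\%.
It would be appropriate if the two sfermions had equal amplitudes, whereas the action is lowered by exciting the heavier one less.

\section{Implications for flavour physics}
\label{sec:flavour}

Flavour observables are usually expressed in terms of the mass insertions $(\delta^f_{ij})_{RL}=A^f_{ji}\langle H_f^0\rangle/m^2$.
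For degenerate sfermions much heavier than $v$, $|\mu|$ and $m_A$, (\ref{eq:exclude}) implies
\begin{equation}
 \|\delta^f_{RL}\|\le\delta_{\max}\equiv\sqrt{1.62+6.5\,\|\lambda^f\|^2}\ \frac{\langle H_f^0\rangle}{m} .
\end{equation}
For sleptons at moderate $\tb$, $\delta_{\max}\approx0.22\,c_\beta\,(1\TeV/m)$.
This restricts the length of every row and every column.

As an example, the sum of the $\tau\to e\gamma$ and $\tau\to\mu\gamma$ rates induced by the trilinears is proportional to the sum of four squared insertions.
Two lie in the third row and two in the third column.
Their sum is at most $2\delta_{\max}^2$, which is half of what separate limits would allow.

The effect is larger for a full matrix.
If the six off-diagonal entries of $A^e$ are equal and the diagonal vanishes, the norm is twice the common entry.
The limit per entry then lies between $0.62\,m$ and $0.64\,m$ for negligible Yukawas.
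Setting each entry to $1.27\,m$ instead gives $S<100$ with the configuration~(\ref{eq:profile}).
Conversely, six off-diagonal entries of modulus below $0.62\,m$ satisfy $a_e\le1.24$ whatever their phases.
So do nine entries below $0.41\,m$.

In the stop sector, the product $A^{u*}_{13}A^u_{23}$ controls the chargino $Z$ penguin that contributes to $\epsilon'/\epsilon$ and $K\to\pi\nu\bar\nu$ \cite{CI}.
In Ref.~\cite{Endo1}, the bounce was computed for each of the two couplings separately, and both were then set to the resulting limit $A_{\max}$.
For degenerate squarks, however, they combine in quadrature as in~(\ref{eq:sets}).
This is exact when only the top Yukawa is kept, since a rotation of $(Q_1,Q_2)$ removes one of them.
The correct restriction is
\begin{equation}
 |A^u_{13}A^u_{23}|\le\tfrac12A_{\max}^2 ,
\end{equation}
where the right-hand side lies between $1.44\,m^2$ and $1.62\,m^2$ under the conditions of Table~\ref{tab:limits}.
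In the mass insertion approximation, the largest penguin amplitude is thus half of that obtained from separate limits.
It scales as $1/m^2$ at a fixed ratio of wino to squark mass, so the accessible squark mass falls by about $\sqrt2$.

\section{Conclusions}
\label{sec:conc}

The least bounce action of the tree-level MSSM has been bounded analytically from both sides.
The condition~(\ref{eq:main}) guarantees longevity against tunnelling in any scalar direction, for general trilinear and mass matrices.
Its mass dependence is accurate to 9\% in the action for a single cubic interaction.
For heavy degenerate sfermions, the critical coupling has been located within 3\% when the Yukawas are small, and within 6\% for the flavour-violating stop terms.
The earlier numerical limits on single couplings are consistent with these intervals.
They should not be imposed entry by entry on a matrix, or extended to split spectra through an average mass.

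The intervals in Table~\ref{tab:limits} are proved for $v=\mu=0$.
At finite $v$, the sufficient conditions~(\ref{eq:main}) and~(\ref{eq:stop}) still hold, but the gain from the $D$-terms has not been established.
The general bound is expected to be conservative where the omitted quartic terms are large, as for $A^u_{33}$ or for strongly split squarks.
Radiative corrections, thermal effects and the prefactor of the rate have not been addressed.

\begin{thebibliography}{99}

\bibitem{CD} J.~A.~Casas and S.~Dimopoulos, Phys.\ Lett.\ B {\bf 387}, 107 (1996).

\bibitem{CHH} M.~Claudson, L.~J.~Hall and I.~Hinchliffe, Nucl.\ Phys.\ B {\bf 228}, 501 (1983).

\bibitem{KLS} A.~Kusenko, P.~Langacker and G.~Segr\`e, Phys.\ Rev.\ D {\bf 54}, 5824 (1996).

\bibitem{Park} J.-h.~Park, Phys.\ Rev.\ D {\bf 83}, 055015 (2011), arXiv:1011.4939.

\bibitem{Endo1} M.~Endo, S.~Mishima, D.~Ueda and K.~Yamamoto, arXiv:1608.01444.

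\bibitem{Endo2} M.~Endo {\it et al.}, arXiv:1712.04959.

\bibitem{Vevacious} J.~E.~Camargo-Molina, B.~O'Leary, W.~Porod and F.~Staub, Eur.\ Phys.\ J.\ C {\bf 73}, 2588 (2013).

\bibitem{EVADE} W.~G.~Hollik, G.~Weiglein and J.~Wittbrodt, arXiv:1812.04644.

\bibitem{AFH} W.~Altmannshofer, C.~Frugiuele and R.~Harnik, arXiv:1409.2522.

\bibitem{Dasgupta} I.~Dasgupta, Phys.\ Lett.\ B {\bf 394}, 116 (1997).

\bibitem{ALP} A.~Aravind, D.~Lorshbough and S.~Paban, Phys.\ Rev.\ D {\bf 89}, 103535 (2014).

\bibitem{ST} R.~Sato and M.~Takimoto, arXiv:1707.01099.

\bibitem{BGKW} G.~Busoni, F.~Goertz, N.~Krishnan and R.~Wielian, arXiv:2608.00216.

\bibitem{Coleman} S.~Coleman, Phys.\ Rev.\ D {\bf 15}, 2929 (1977).

\bibitem{CGM} S.~Coleman, V.~Glaser and A.~Martin, Commun.\ Math.\ Phys.\ {\bf 58}, 211 (1978).

\bibitem{BL} H.~Brezis and E.~H.~Lieb, Commun.\ Math.\ Phys.\ {\bf 96}, 97 (1984).

\bibitem{Blum} K.~Blum, M.~Honda, R.~Sato, M.~Takimoto and K.~Tobioka, JHEP {\bf 05}, 109 (2017), arXiv:1611.04570.

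\bibitem{Sobolev} T.~Aubin, J.\ Diff.\ Geom.\ {\bf 11}, 573 (1976); G.~Talenti, Ann.\ Mat.\ Pura Appl.\ {\bf 110}, 353 (1976).

\bibitem{Weinstein} M.~I.~Weinstein, Commun.\ Math.\ Phys.\ {\bf 87}, 567 (1983).

\bibitem{MP} C.~Morosi and L.~Pizzocchero, arXiv:1611.00734.

\bibitem{DD} M.~Del~Pino and J.~Dolbeault, J.\ Math.\ Pures Appl.\ {\bf 81}, 847 (2002).

\bibitem{Beckner} W.~Beckner, Ann.\ Math.\ {\bf 102}, 159 (1975).

\bibitem{CI} G.~Colangelo and G.~Isidori, JHEP {\bf 09}, 009 (1998).

\end{thebibliography}

\end{document}
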